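\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\F{\mathbb F}
\def\Fbar{\overline{\mathbb F}_p}
\def\CO{\mathcal O}
\DeclareMathOperator{\PG}{PG}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Arcs in planes of prime order]{An upper bound for $(n,r)$-arcs in planes of prime order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a subset of the projective plane over $\F_p$ with no four collinear points has at most $2p+3-\lfloor\sqrt p/2\rfloor$ elements, for every prime $p\geq 577$.
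More generally, for each $r\geq 3$ and all large primes $p$, a set with at most $r$ points on a line has at most $(r-1)p+3-\lfloor\sqrt{p/(2r-2)}\rfloor$ elements.
Thus the classical bound $(r-1)p+r$ is never sharp up to an additive constant.
As an application, we bound the length of linear codes of small Singleton defect over prime fields.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{section:introduction}

This paper concerns the largest size of a set of points in a finite plane with few points on every line.
An \textbf{$(n,r)$-arc} in the projective plane $\PG(2,q)$ over $\F_q$ is a set of $n$ points, at most $r$ of which are collinear.
The largest possible $n$ is denoted by $m_r(2,q)$.
Counting along the lines through a point of the arc gives Barlotti's bound \cite{Bar}
\begin{equation}\label{eq:Barlotti}
m_r(2,q)\leq (r-1)q+r.
\end{equation}
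For $r=2$ a conic comes within one point of this bound.
For $r=3$ the largest known arcs have only $(1+o(1))q$ points, and Blokhuis has asked whether $m_3(2,q)\leq(2-\varepsilon)q$ holds for some $\varepsilon>0$ and all large $q$ (see the survey \cite{BH}).

Improvements of \eqref{eq:Barlotti} have been small.
Thas \cite{T} showed in 1975 that $m_3(2,q)\leq 2q+1$ for $q\geq4$.
For a prime $p$ and $2\leq r\leq (p+1)/2$, Ball \cite{B} proved the bound $m_r(2,p)\leq(r-1)p+1$ conjectured by Lunelli and Sce.
More is known when $r$ is a proper divisor of $q$.
In that case equality holds in \eqref{eq:Barlotti} for even $q$ by Denniston \cite{D}, it fails for odd $q$ by Ball, Blokhuis, and Mazzocca \cite{BBM}, and Weiner \cite{We} obtained a stability version.
These results do not apply to planes of prime order.
There, as far as we know, it has been open for every fixed $r\geq3$ whether \eqref{eq:Barlotti} is sharp up to an additive constant.

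Our main theorem (Theorem~\ref{theorem:main}) answers this in the negative.
It states that
\[
m_r(2,p)\leq (r-1)p+3-\left\lfloor\min\left\{\sqrt{\frac{p}{2r-2}},\ \frac{p}{(2r-1)^2}\right\}\right\rfloor
\]
for all $r\geq3$ and all primes $p\geq 64r^2$.
In particular,
\[
m_3(2,p)\leq 2p+3-\lfloor\sqrt p/2\rfloor \qquad (p\geq577).
\]
The saving has order $\sqrt p$, so Blokhuis's question remains open.
We also do not treat planes of non-prime order.

We outline the proof.
To each point $x$ of a large arc $K$ we attach a binary form $t_x$, which records the lines through $x$ carrying fewer than $r$ points of $K$.
We regard the derivatives of $t_x$ as differential operators.
Evaluating these operators at the points $x$ and summing, we get a functional which vanishes on all polynomials of degree at most $p$ (Proposition~\ref{proposition:relation}).
We apply it to multiples of a high power of $F$, where $F=0$ is a curve of least degree through $K$.
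It follows that each component of this curve, of degree $e$ say, contains nearly $ep/2$ points of $K$.
By the Hasse--Weil bound all components are conics, and a character sum excludes this possibility.

Several ingredients have classical sources.
For $r=2$ the forms $t_x$ are those of Segre's lemma of tangents \cite{S}, and Ball and Csajb\'ok \cite{BC} applied Segre's method to sets having three collinear points.
The passage from identities among powers of linear forms to conditions on derivatives is the apolarity of \cite{EI}.
That a finite scheme imposing dependent conditions has a large part on a curve of low degree is a principle of Cayley--Bacharach type (see \cite{EP}).
Differentiating a vanishing polynomial of least degree is familiar from the joints problem \cite{KSS,Q}.

The remaining sections are arranged as follows.
Section~\ref{section:arcs} collects the facts on arcs and plane curves that we need.
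In Section~\ref{section:tangent} we introduce the tangent forms and prove a key proposition on curves through an arc.
The main theorem is proved in Section~\ref{section:main}.
In Section~\ref{section:codes} we apply it to linear codes (Corollary~\ref{corollary:codes}).

\section{Arcs and plane curves}
\label{section:arcs}

In this section we fix notation, move a large arc into the affine plane, and recall two standard facts on curves.

Throughout, $p$ is an odd prime and $r\geq3$.
For an $(n,r)$-arc $K$ in $\PG(2,p)$ we define integers $a$ and $d$ by
\begin{equation}\label{eq:ad}
n=(r-1)p+2-a,\qquad d=a+r-2.
\end{equation}
The $p+1$ lines through a point $x\in K$ partition $K\setminus\{x\}$, so
\begin{equation}\label{eq:deficiency}
\sum_{\ell\ni x}\bigl(r-|\ell\cap K|\bigr)=(r-1)(p+1)-(n-1)=d.
\end{equation}

\begin{lemma}\label{lemma:external}
If $a\geq2$ and $(r-1)(d+1)\leq p$, then some line of $\PG(2,p)$ is disjoint from $K$.
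\end{lemma}

\begin{proof}
For $1\leq j\leq r$ we have $1/j\leq 1/r+(r-j)/r$.
By \eqref{eq:deficiency}, the number of lines meeting $K$ is
\[
\sum_{x\in K}\sum_{\ell\ni x}\frac1{|\ell\cap K|}\leq\frac{n(p+1+d)}r\leq\frac{(r-1)p(p+1+d)}{r}\leq p^2 .
\]
There are $p^2+p+1$ lines in all.
\end{proof}

All curves below are considered over the algebraic closure $\Fbar$, and ``irreducible'' means irreducible over $\Fbar$.

\begin{theorem}[Hasse--Weil, \cite{W}]\label{theorem:HW}
A smooth irreducible projective curve of genus $g$ defined over $\F_p$ has $N$ rational points, where $|N-p-1|\leq2g\sqrt p$.
\end{theorem}

We use two consequences.
First, by passing to the normalization, an irreducible plane curve of degree $e$ defined over $\F_p$ has at most
\begin{equation}\label{eq:HW}
p+1+(e-1)(e-2)\sqrt p
\end{equation}
smooth rational points.
Second, let $\chi$ be the quadratic character of $\F_p$, with $\chi(0)=0$.
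If $B$ is a binary quartic form over $\F_p$ with four distinct roots, then $y^2=B$ is a curve of genus one, and hence
\begin{equation}\label{eq:Hasse}
\Bigl|\sum_{v\in\PG(1,p)}\chi(B(v))\Bigr|\leq2\sqrt p .
\end{equation}

\begin{lemma}\label{lemma:interpolation}
Let $C$ be an irreducible plane curve of degree $e$, let $x_1,\ldots,x_N$ be distinct smooth affine points of $C$, and let $k\geq0$.
If $2N<e(k-e+3)$, then the values and the tangential derivatives at $x_1,\ldots,x_N$ of a polynomial of degree at most $k$ can be prescribed arbitrarily.
\end{lemma}

\begin{proof}
Regard $C$ as an integral projective curve.
Its dualizing sheaf is $\CO_C(e-3)$, and $Z=2(x_1+\cdots+x_N)$ is a Cartier divisor on $C$.
The line bundle $\CO_C(k)(-Z)$ has degree $ek-2N>e(e-3)$, so its first cohomology vanishes by Serre duality.
Hence $H^0(\CO_C(k))\to H^0(\CO_Z(k))$ is surjective.
Every section of $\CO_C(k)$ comes from a form of degree $k$, since $H^1(\mathbb P^2,\CO(k-e))=0$.
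\end{proof}

\section{Tangent forms}
\label{section:tangent}

In this section we define the tangent forms of an arc and derive linear relations from them.
We then use these relations to find many points of the arc on each component of a suitable curve.
We assume throughout this section that
\[
K\subset\F_p^2,\qquad a\geq3,\qquad d<p .
\]

Let $\xi=(\xi_1,\xi_2)$ be a pair of variables, and write $\pair\xi x=\xi_1x_1+\xi_2x_2$.
Choose one non-zero vector $v\in\F_p^2$ in each of the $p+1$ directions, and let $M(\xi)$ be the product of the linear forms $\pair\xi v$.

\begin{definition}
The \textbf{tangent form} of $K$ at $x\in K$ is
\[
t_x(\xi):=\frac{M(\xi)^{r-1}}{\prod_{y\in K\setminus\{x\}}\pair\xi{x-y}} .
\]
\end{definition}

At most $r-1$ of the vectors $x-y$ lie in any given direction.
Thus $t_x$ is a non-zero homogeneous polynomial dividing $M^{r-1}$, and its degree is $d$ by \eqref{eq:deficiency}.

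\begin{example}
Let $r=3$, and let $v_\ell$ be a direction vector of a line $\ell$ through $x$.
Up to a scalar, $t_x$ is the product of the forms $\pair\xi{v_\ell}$ for $|\ell\cap K|=2$ and the forms $\pair\xi{v_\ell}^2$ for $|\ell\cap K|=1$.
\end{example}

For a multi-index $\alpha=(\alpha_1,\alpha_2)$ we denote by $t_x^{(\alpha)}$ the corresponding partial derivative of $t_x$.
If $|\alpha|=r-2$, then $t_x^{(\alpha)}$ is homogeneous of degree $a$ (possibly zero).

\begin{lemma}\label{lemma:nonvanishing}
For every $x\in K$ and every non-zero $\nu\in\Fbar^2$ there is a multi-index $\beta$ with $|\beta|=r-1$ and $t_x^{(\beta)}(\nu)\neq0$.
\end{lemma}

\begin{proof}
Suppose not.
Since $r-1<d<p$, Euler's identity shows that all derivatives of $t_x$ of order less than $r-1$ vanish at $\nu$ as well.
Then the linear form vanishing at $\nu$ divides $t_x$ at least $r$ times.
This is impossible, because $t_x$ divides $M^{r-1}$ and $M$ is squarefree.
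\end{proof}

Let $z_1,z_2$ be the coordinates of the affine plane.
For a polynomial $T(\xi)$ we write $T(\partial)$ for the operator on $\Fbar[z_1,z_2]$ obtained by substituting $\partial/\partial z_i$ for $\xi_i$.

\begin{proposition}\label{proposition:relation}
Let $|\alpha|=r-2$.
Then every $f\in\Fbar[z_1,z_2]$ of degree at most $p$ satisfies
\begin{equation}\label{eq:relation}
\sum_{x\in K}\bigl(t_x^{(\alpha)}(\partial)f\bigr)(x)=0 .
\end{equation}
\end{proposition}

\begin{proof}
For multi-indices $\beta,\gamma$ and an integer $j\geq0$, put
\[
E_{\beta,\gamma,j}(\xi):=\sum_{x\in K}t_x^{(\beta)}(\xi)\,x^\gamma\,\pair\xi x^j ,
\qquad\text{where } x^\gamma=x_1^{\gamma_1}x_2^{\gamma_2}.
\]

\noindent
\textit{Claim.} If $|\beta|+|\gamma|\leq r-2$ and $0\leq j\leq p-a$, then $E_{\beta,\gamma,j}=0$.

\smallskip

\noindent
\textit{Proof of the Claim.}
We use induction on $|\beta|$, starting with $\beta=0$.
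The $n$ elements $X_x:=\pair\xi x$ $(x\in K)$ of the field $\F_p(\xi)$ are distinct.
By Lagrange interpolation,
\begin{equation}\label{eq:Lagrange}
\sum_{x\in K}t_x\,h(X_x)=M^{r-1}\sum_{x\in K}\frac{h(X_x)}{\prod_{y\neq x}(X_x-X_y)}=0
\end{equation}
for every polynomial $h$ over $\F_p(\xi)$ of degree at most $n-2$.
The coordinates of $x$ lie in $\F_p$, so
\[
X_x=\xi_1x_1+\xi_2x_2,\qquad X_x^p=\xi_1^px_1+\xi_2^px_2 .
\]
Solving these two equations gives $x_i=A_iX_x+B_iX_x^p$, where $A_i,B_i\in\F_p(\xi)$ do not depend on $x$.
Hence $x^\gamma X_x^j=h(X_x)$ for a polynomial $h$, independent of $x$, with
\[
\deg h\leq p|\gamma|+j\leq(r-2)p+p-a=n-2 .
\]
So \eqref{eq:Lagrange} gives $E_{0,\gamma,j}=0$.
The inductive step follows from the identity
\[
E_{\beta+\epsilon_i,\gamma,j}=\frac{\partial}{\partial\xi_i}E_{\beta,\gamma,j}-j\,E_{\beta,\gamma+\epsilon_i,j-1},
\]
where $\epsilon_i$ is the $i$-th unit vector and the last term is absent for $j=0$.
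The Claim is proved.

\smallskip

A polynomial $g$ of degree at most $p-a<p$ satisfies Taylor's formula
\begin{equation}\label{eq:Taylor}
g(x)=\sum_{j=0}^{p-a}\frac1{j!}\bigl(\pair\partial x^jg\bigr)(0).
\end{equation}
We apply this to $g=t_x^{(\alpha)}(\partial)f$ and sum over $x\in K$.
The left hand side of \eqref{eq:relation} becomes
\[
\sum_{j=0}^{p-a}\frac1{j!}\bigl(E_{\alpha,0,j}(\partial)f\bigr)(0),
\]
which is zero by the Claim.
\end{proof}

The next lemma evaluates the terms of \eqref{eq:relation} for the polynomials $f$ that we shall use.

\begin{lemma}\label{lemma:local}
Let $T$ be a binary form of degree $a$.
Let $F\in\Fbar[z_1,z_2]$ vanish at a point $x$, and put $\nu=\nabla F(x)$.
Then there is a constant $c$ such that, for every polynomial $h$,
\begin{align}
\bigl(T(\partial)(F^ah)\bigr)(x)&=a!\,T(\nu)\,h(x),\label{eq:local0}\\
\bigl(T(\partial)(F^{a-1}h)\bigr)(x)&=(a-1)!\,\pair{\nabla h(x)}{\nabla T(\nu)}+c\,h(x).\label{eq:local1}
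\end{align}
If $\nu=0$, then both expressions are zero.
\end{lemma}

\begin{proof}
We may assume that $x$ is the origin.
Then $(T(\partial)f)(x)$ depends only on the homogeneous part of $f$ of degree $a$.
Let $\lambda=\pair\nu z$ and $h_1$ be the linear parts of $F$ and $h$.
The part of degree $a$ of $F^ah$ is $h(x)\lambda^a$, and
\begin{equation}\label{eq:power}
T(\partial)\pair\nu z^a=a!\,T(\nu).
\end{equation}
This gives \eqref{eq:local0}.
The part of degree $a$ of $F^{a-1}h$ is $\lambda^{a-1}h_1+h(x)R$, where $R$ does not depend on $h$.
Differentiating \eqref{eq:power} with respect to $\nu$ in the direction $\nabla h(x)$, and dividing by $a$, we obtain
\[
T(\partial)(\lambda^{a-1}h_1)=(a-1)!\,\pair{\nabla h(x)}{\nabla T(\nu)}.
\]
This gives \eqref{eq:local1}.
If $\nu=0$, then $F^{a-1}$ vanishes at $x$ to order at least $2a-2>a$.
\end{proof}

We now come to the key proposition.
Let $F\in\Fbar[z_1,z_2]$ be a non-zero polynomial of least degree vanishing on $K$, and let $s$ be its degree.
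By minimality $F$ is squarefree.
For an irreducible component $C$ of the curve $F=0$, put
\[
K_C:=\{x\in K\cap C\mid\nabla F(x)\neq0\}.
\]
These are the points of $K$ which are smooth points of $C$ and lie on no other component.
In particular, the sets $K_C$ are pairwise disjoint.

\begin{proposition}\label{proposition:key}
Assume that $(a+1)s<p$.
Then every irreducible component $C$ of $F=0$ satisfies
\[
2\,|K_C|>\bigl(p-(a+1)s\bigr)\deg C .
\]
\end{proposition}

\begin{proof}
Write $F=F_CG$, where $F_C$ defines $C$, and put $e=\deg C$.

We first show that $K_C\neq\emptyset$.
Otherwise every point of $K$ is a zero of $G$ or a singular point of $C$, so $G\cdot\partial F_C/\partial z_i$ vanishes on $K$ for $i=1,2$.
Since $1\leq e<p$, one of these two polynomials is non-zero.
Its degree is less than $s$, a contradiction.

Put $k=p-(a+1)s+e$, and put $\nu_x=\nabla F(x)$ for $x\in K$.
We shall find a non-trivial linear relation among the values and the tangential derivatives at the points of $K_C$, valid for all polynomials $g$ of degree at most $k$.

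\smallskip

\noindent
\textit{Case~1.} Suppose that $t_x^{(\alpha)}(\nu_x)\neq0$ for some $x\in K_C$ and some $\alpha$ with $|\alpha|=r-2$.
We apply Proposition~\ref{proposition:relation} with this $\alpha$ to $f=F^aGg$, whose degree is at most $as+(s-e)+k=p$.
A point $x\in K\setminus K_C$ satisfies $G(x)=0$ or $\nu_x=0$, so it contributes nothing by Lemma~\ref{lemma:local}.
Hence \eqref{eq:local0} gives
\[
\sum_{x\in K_C}t_x^{(\alpha)}(\nu_x)\,G(x)\,g(x)=0 .
\]
Since $G$ has no zero on $K_C$, this relation is non-trivial.

\smallskip

\noindent
\textit{Case~2.} Suppose that $t_x^{(\alpha)}(\nu_x)=0$ for all $x\in K_C$ and all $\alpha$ with $|\alpha|=r-2$.
Since $K_C\neq\emptyset$, Lemma~\ref{lemma:nonvanishing} allows us to choose $\alpha$ with $|\alpha|=r-2$ so that the vectors
\[
w_x:=\nabla t_x^{(\alpha)}(\nu_x)\qquad(x\in K_C)
\]
are not all zero.
By Euler's identity, $\pair{\nu_x}{w_x}=a\,t_x^{(\alpha)}(\nu_x)=0$.
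Thus $w_x$ is tangent to $C$ at $x$.

We apply Proposition~\ref{proposition:relation} to $f=F^{a-1}G^2g$, whose degree is at most $(a-1)s+2(s-e)+k=p-e$.
If $G(x)=0$, then both $G^2g$ and its gradient vanish at $x$.
So by Lemma~\ref{lemma:local} the points of $K\setminus K_C$ again contribute nothing, and \eqref{eq:local1} gives
\[
\sum_{x\in K_C}\Bigl(G(x)^2\,\pair{\nabla g(x)}{w_x}+c_x\,g(x)\Bigr)=0
\]
with constants $c_x$ independent of $g$.
This is a non-trivial relation of the required kind.

\smallskip

In both cases Lemma~\ref{lemma:interpolation} yields
\[
2\,|K_C|\geq e(k-e+3)>e\bigl(p-(a+1)s\bigr). \qedhere
\]
\end{proof}

\section{Main theorem}
\label{section:main}

In this section we prove the upper bound.
Put
\begin{equation}\label{eq:delta}
\delta(p,r):=\left\lfloor\min\left\{\sqrt{\frac{p}{2r-2}},\ \frac{p}{(2r-1)^2}\right\}\right\rfloor .
\end{equation}
If $p\geq8r^3$, then the minimum is attained by the first term.

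\begin{theorem}\label{theorem:main}
Let $r\geq3$, and let $p\geq64r^2$ be a prime.
Then
\[
m_r(2,p)\leq(r-1)p+3-\delta(p,r).
\]
In particular, $m_3(2,p)\leq2p+3-\lfloor\sqrt p/2\rfloor$ for every prime $p\geq577$.
\end{theorem}

\begin{proof}
Suppose that the bound fails.
A subset of an arc is an arc, so there is an $(n,r)$-arc $K$ with exactly
\[
n=(r-1)p+2-a,\qquad a:=\delta(p,r)-2 .
\]
The assumption $p\geq64r^2$ gives $\delta(p,r)\geq9$, so $a\geq3$ and $n<(r-1)p$.
Put $S=\sqrt{2(r-1)p}$.
By \eqref{eq:delta},
\begin{equation}\label{eq:a}
(a+2)S\leq p,\qquad(a+2)(2r-1)^2\leq p .
\end{equation}
Since $a\leq\sqrt p/2$ and $r\leq\sqrt p/8$, the integer $d=a+r-2$ satisfies $d+1<\sqrt p$ and $(r-1)(d+1)\leq p$.
By Lemma~\ref{lemma:external} we may assume that $K\subset\F_p^2$.
All assumptions of Section~\ref{section:tangent} now hold.
Let $F$ and $s$ be as in Proposition~\ref{proposition:key}.

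\smallskip

\noindent
\textit{Claim~1.} We have $s\leq2r-2$.

\smallskip

\noindent
\textit{Proof of Claim~1.}
No non-zero polynomial of degree less than $s$ vanishes on $K$, so $s(s+1)/2\leq n$.
Hence $s<S$, and $(a+1)s<p$ by \eqref{eq:a}.
Put $\varphi(u)=u\bigl(p-(a+1)u\bigr)$.
Summing the inequality of Proposition~\ref{proposition:key} over all components, we get
\[
\varphi(s)<2n<S^2 .
\]
On the other hand, \eqref{eq:a} gives
\[
\varphi(S)\geq S^2,\qquad\varphi(2r-1)\geq(2r-1)p-p=S^2 .
\]
The function $\varphi$ is concave, so $s$ does not lie in the interval $[2r-1,S]$.
This proves Claim~1.

\smallskip

By Claim~1 and \eqref{eq:a},
\[
(a+1)s\leq\frac{2r-2}{(2r-1)^2}\,p\leq\frac{4p}{25}<\frac p6 .
\]
Hence Proposition~\ref{proposition:key} shows that a component $C$ of degree $e$ satisfies
\begin{equation}\label{eq:many}
|K_C|>\frac{5ep}{12}.
\end{equation}

\noindent
\textit{Claim~2.} The curve $F=0$ is a union of $r-1$ smooth conics defined over $\F_p$.

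\smallskip

\noindent
\textit{Proof of Claim~2.}
Let $C$ be a component of degree $e$, so that $e\leq2r-2$.
If $C$ is not defined over $\F_p$, then its rational points also lie on its Frobenius conjugate, and $|K_C|\leq e^2$ by B\'ezout's theorem.
Together with \eqref{eq:many} this gives $p<5r$, which is false.
So $C$ is defined over $\F_p$.
If $e=1$, then $|K_C|\leq r$, again contrary to \eqref{eq:many}.
If $e\geq3$, then \eqref{eq:many} and $\sqrt p/4\geq2r\geq e+2$ give
\[
|K_C|>p+\frac{(e-2)p}4\geq p+(e-2)(e+2)\sqrt p>p+1+(e-1)(e-2)\sqrt p ,
\]
contrary to \eqref{eq:HW}.

Thus every component is an irreducible conic defined over $\F_p$, and its projective closure has $p+1$ rational points.
There are at most $r-1$ components by Claim~1.
There are at least $r-1$, because $n=(r-1)(p+1)+1-d>(r-2)(p+1)$.
This proves Claim~2.

\smallskip

Let $C_1,\ldots,C_{r-1}$ be these conics, taken in the projective plane.
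For $y\in\PG(2,p)$, let $\mu(y)$ be the number of the $C_i$ passing through $y$, diminished by $1$ if $y\in K$.
Then $\mu(y)\geq0$ and
\begin{equation}\label{eq:mu}
\sum_y\mu(y)=(r-1)(p+1)-n=d-1 .
\end{equation}
Since $p$ is odd, two distinct smooth conics have at most four common tangents over $\Fbar$.
Each line meets $C_1$ in at most two points, and $|K_{C_1}|>5p/6>8(r-3)$.
So we can choose $x\in K_{C_1}$ lying on no common tangent of $C_2$ and $C_i$ for $3\leq i\leq r-1$.
(For $r=3$ this condition is empty.)
The point $x$ lies on none of $C_2,\ldots,C_{r-1}$, and $\mu(x)=0$.

For $v\in\PG(1,p)$, let $\ell_v$ be the line through $x$ with direction $v$, and let $N_i(v)$ be the number of rational points of $\ell_v\cap C_i$.
Then $N_1(v)=2$, except that $N_1(v)=1$ for the tangent direction at $x$.
For $i\geq2$ we have
\[
N_i(v)=1+\chi(D_i(v)),
\]
where the binary quadratic form $D_i(v)$ is the discriminant of the equation of $C_i$ restricted to $\ell_v$.
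The roots of $D_i$ are the directions of the two distinct tangents from $x$ to $C_i$.
By the choice of $x$, the quartic $D_2D_i$ has four distinct roots for each $i\geq3$.

We count the points on $\ell_v$ in two ways:
\[
\sum_{i=1}^{r-1}N_i(v)=|\ell_v\cap K|+\sum_{y\in\ell_v}\mu(y).
\]
It follows that $\Sigma(v):=\sum_{i=2}^{r-1}\chi(D_i(v))$ is given by
\[
\Sigma(v)=-\bigl(r-|\ell_v\cap K|\bigr)+\sum_{y\in\ell_v}\mu(y)+\bigl(2-N_1(v)\bigr).
\]
From \eqref{eq:deficiency}, \eqref{eq:mu}, and $\mu(x)=0$ we obtain
\[
\sum_v|\Sigma(v)|\leq d+(d-1)+1=2d<2\sqrt p .
\]
On the other hand, \eqref{eq:Hasse} gives
\[
\sum_v|\Sigma(v)|\geq\sum_v\chi(D_2(v))\,\Sigma(v)\geq(p-1)-2(r-3)\sqrt p .
\]
Therefore $p-1<2r\sqrt p\leq p/4$.
This contradiction proves the theorem.
\end{proof}

\begin{remark}
The primality of the order is used in Taylor's formula \eqref{eq:Taylor}, which we need in degrees close to the order of the plane.
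Some restriction on the field is necessary, because $m_4(2,q)=3q+4$ whenever $q\geq4$ is a power of $2$ (\cite{D}).
\end{remark}

\begin{remark}
The exponent $1/2$ comes from the hypothesis $(a+1)s<p$ of Proposition~\ref{proposition:key}, since the only a priori bound on $s$ is $\sqrt{2n}$.
A saving linear in $p$ would require a further idea.
\end{remark}

\section{Linear codes of small Singleton defect}
\label{section:codes}

Arcs in the plane correspond to linear codes of dimension three, and bounds for them pass to all higher dimensions.
In this section we record what Theorem~\ref{theorem:main} gives.

The \textbf{Singleton defect} of a linear code of length $n$, dimension $k$, and minimum distance $D$ is $\sigma=n-k+1-D$.
Codes with $\sigma=1$ are called \textbf{almost MDS}, and they include the near-MDS codes.
For $k\geq2$ the standard bound over $\F_q$ is $n\leq(\sigma+1)(q+1)+k-2$, which reads $n\leq2q+k$ for $\sigma=1$ (see \cite{dB,DL,FW}).

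\begin{corollary}\label{corollary:codes}
Let $\sigma\geq1$, and let $p\geq64(\sigma+2)^2$ be a prime.
A linear code over $\F_p$ of dimension $k\geq3$ and Singleton defect $\sigma$ has length
\[
n\leq(\sigma+1)p+k-\delta(p,\sigma+2).
\]
In particular, for $p\geq577$ an almost MDS code of dimension $k\geq3$ has length at most $2p+k-\lfloor\sqrt p/2\rfloor$.
\end{corollary}

\begin{proof}
Put $r=\sigma+2$.
Every hyperplane of $\F_p^k$ contains at most $n-D=k-3+r$ columns of a generator matrix.
Choose $k-3$ linearly independent columns and pass to the quotient by their span.
The other $n'=n-k+3$ columns give a family of vectors in $\F_p^3$, at most $r$ of which lie in any plane through the origin.
We have to show that $n'\leq(r-1)p+3-\delta(p,r)$.

If these vectors are non-zero and pairwise non-proportional, then they form an $(n',r)$-arc, and Theorem~\ref{theorem:main} applies.
Otherwise some one-dimensional subspace contains $j\geq2$ of them.
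Counting over the $p+1$ planes through this subspace, we get
\[
n'\leq j+(p+1)(r-j)\leq(r-2)p+r\leq(r-1)p+3-\delta(p,r). \qedhere
\]
\end{proof}

\end{document}
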